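\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\title{On MIMO X-Channels with Delayed CSI,\\ with and without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\DoF}{\mathbf{DoF}}
\newcommand{\Tx}{\mathbf{Tx}}
\newcommand{\Rx}{\mathbf{Rx}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MS}{M_{\Sigma}}
\newcommand{\NS}{N_{\Sigma}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
The degrees of freedom ($\DoF$) region of the two-user MIMO $X$-channel with output feedback and delayed channel state information (CSI) is determined for all four messages and for any number of antennas at each terminal. The region is described by eight inequalities, and it is the same whenever each transmitter hears at least one receiver. It follows that the sum $\DoF$ equals that of the corresponding broadcast channel for \emph{every} antenna configuration. This was previously known for symmetric configurations.

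The channel with delayed CSI and \emph{no} output feedback is also considered. For $M$ antennas per transmitter and $N$ per receiver, its sum $\DoF$ is determined for all $M$ and $N$, with no restriction to linear codes. For single antennas the value is $6/5$, as conjectured by Lashgari, Avestimehr and Suh. Output feedback is thereby shown to increase the sum $\DoF$ exactly when $3N/4<M<2N$.
\end{abstract}

\section{Introduction}
Over fast fading links, a transmitter learns the channel state only after that state has changed. Maddah-Ali and Tse \cite{MAT} showed that such delayed channel state information (CSI) still increases the degrees of freedom ($\DoF$) of a broadcast channel (BC). The transmitter rebuilds what each receiver has overheard, and then sends signals that are useful to several receivers at once. The $\DoF$ region of the two-user multiple-input multiple-output (MIMO) BC was found in \cite{VVBC}. In the $X$-channel, two separate transmitters each have a message for each of two receivers, and neither can rebuild an overheard signal from CSI alone.

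Output feedback (FB) is one way around this difficulty. With single antennas, it gives the BC value $4/3$ \cite{MJS}. Tandon, Mohajer, Poor and Shamai \cite{TMPS} proved that, with $M$ antennas per transmitter and $N$ per receiver, FB and delayed CSI give the sum $\DoF$ of the BC with $2M$ transmit antennas. For the same symmetric configuration, Zaidi \emph{et al.} \cite{ZASV} found the two-dimensional region of the total $\DoF$ at the two receivers. Arbitrary antenna numbers have been treated for the interference channel, in which two of the four messages are absent \cite{TMPSIC,VVIC}.

A natural question is whether FB is needed for the result of \cite{TMPS}. Schemes that use delayed CSI alone appear in \cite{MJS,GMK,GAK,KA,BAK}. For single antennas, $6/5$ is achievable \cite{GMK}. Lashgari, Avestimehr and Suh \cite{LAS} proved that this is optimal among \emph{linear} schemes, and conjectured an entropy inequality that would extend the converse to all codes. Kao and Avestimehr \cite{KA} extended the linear converse to multiple antennas. To our knowledge, the best sum $\DoF$ bound for unrestricted codes has remained the BC bound, which holds with FB as well.

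This paper strengthens the main theorem of \cite{TMPS} in both directions. We first determine the whole four-dimensional $\DoF$ region with FB and delayed CSI, for every antenna configuration (Theorem~\ref{Th1}). It does not matter which receiver each transmitter hears. Even if both hear the same receiver, they do as well as with global feedback.

We then remove FB and determine the sum $\DoF$ of the symmetric MIMO $X$-channel over all codes (Theorem~\ref{Th2}). This proves the conjecture of \cite{LAS}, and it identifies the pairs $(M,N)$ for which the theorem of \cite{TMPS} holds without FB. For $3N/2<M<2N$, our converse is strictly tighter than the linear converse of \cite{KA}.

\section{MIMO X-channel: Feedback and Delayed CSI}\label{SecFB}
In the $(M_1,M_2,N_1,N_2)$-MIMO $X$-channel, transmitter $\Tx_i$ has $M_i$ antennas and receiver $\Rx_j$ has $N_j$ antennas. The outputs are
\begin{align}
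Y_j(t)=\bH_{j1}(t)X_1(t)+\bH_{j2}(t)X_2(t)+Z_j(t),\qquad j=1,2,\nonumber
\end{align}
with independent white noises $Z_j(t)\sim\mathcal{CN}(0,I)$ and power constraints $\E\|X_i(t)\|^2\le P$. The channel gains are i.i.d.\ over antennas and time, with a bounded density and finite variance. Rayleigh fading is an example. We write $\bH_j=[\bH_{j1}\ \bH_{j2}]$, and we use $X$, $Y$ and $\bH$ for all inputs, all outputs and all gains in a slot. A superscript $t$ denotes the history up to time $t$.

The four messages $W_{ij}$, from $\Tx_i$ to $\Rx_j$, are independent and uniform, with rates $R_{ij}$. Transmitter $i$ has delayed CSI and hears one receiver $\rho(i)\in\{1,2\}$, so that
\begin{align}
X_i(t)\ \text{is a function of}\ \big(W_{i1},W_{i2},\bH^{t-1},Y_{\rho(i)}^{t-1}\big).\nonumber
\end{align}
The model of \cite{TMPS} is $\rho(i)=i$. For block length $T$, receiver $j$ decodes from $(Y_j^T,\bH^T)$. The $\DoF$ region $\mathbf{D}$ is the closure of the set of limits $d_{ij}=\lim_{P\to\infty}R_{ij}(P)/\log P$ of achievable rates, and $\DoF_{\mathrm{sum}}$ is the maximum of $\sum d_{ij}$ over $\mathbf{D}$. Logarithms are to base $2$.

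Put $i'=3-i$, $j'=3-j$, $D_j=d_{1j}+d_{2j}$, $\MS=M_1+M_2$, $\NS=N_1+N_2$, and
\begin{align}
L=\min(\MS,\NS),\quad L_i=\min(M_i,\NS),\quad n_j=\min(\MS,N_j),\quad n_{ij}=\min(M_i,N_j).\nonumber
\end{align}
Our outer bound consists of the following inequalities, for $i,j\in\{1,2\}$:
\begin{align}
d_{i1}+d_{i2}&\le M_i,\label{OB1}\\
D_j+\frac{n_j}{L}\,D_{j'}&\le n_j,\label{OB2}\\
D_j+\frac{n_{ij}}{L_i}\,d_{ij'}+\frac{n_j-n_{ij}}{L-n_{ij}}\,d_{i'j'}&\le n_j.\label{OB3}
\end{align}
Note that $L>n_{ij}$ always. Here (\ref{OB1}) is a cut-set bound and (\ref{OB2}) is the BC region of \cite{VVBC}. A bound of the same shape as (\ref{OB3}) appears in \cite{KA} for linear schemes, symmetric antennas and no FB.

\begin{Theo}\label{Th1}
For every $(M_1,M_2,N_1,N_2)$ and every $\rho$, the region $\mathbf{D}$ is the set of nonnegative quadruples satisfying (\ref{OB1})--(\ref{OB3}). The region is unchanged if both transmitters hear both receivers.
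\end{Theo}

\begin{Cor}\label{Cor1}
The achievable pairs $(D_1,D_2)$ are exactly those of the BC region (\ref{OB2}). In particular,
\begin{align}
\DoF_{\mathrm{sum}}=
\begin{cases}
\MS, & \MS\le\max(N_1,N_2);\\[2pt]
\dfrac{L\,(L\NS-2N_1N_2)}{L^2-N_1N_2}, & \text{otherwise.}
\end{cases}\label{SumFB}
\end{align}
\end{Cor}
\begin{IEEEproof}
Given $(D_1,D_2)$ satisfying (\ref{OB2}), take $d_{ij}=D_jM_i/\MS$. Since (\ref{OB2}) implies $D_1+D_2\le L\le\MS$, (\ref{OB1}) holds. In (\ref{OB3}), the coefficient of $d_{ij'}$ is at least that of $d_{i'j'}$, and $d_{ij'}\le D_{j'}L_i/L$. These two terms therefore sum to at most their value at $(d_{ij'},d_{i'j'})=(L_i,L-L_i)D_{j'}/L$, which is $n_jD_{j'}/L$. Hence (\ref{OB3}) holds. Maximizing $D_1+D_2$ subject to (\ref{OB2}) gives (\ref{SumFB}).
\end{IEEEproof}

For the $(M,M,N,N)$ channel, (\ref{SumFB}) equals $2M$, $4MN/(2M+N)$ and $4N/3$ in the ranges $M\le N/2$, $N/2\le M\le N$ and $M\ge N$, respectively. This is \cite[Theorem 1]{TMPS}. The separation of the transmitters does restrict how the total can be split. For $(M,N)=(2,3)$, (\ref{OB3}) reads $D_j+d_{ij'}+d_{i'j'}/2\le3$, so the sum $24/7$ is reached only when all four $d_{ij}$ equal $6/7$.

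\subsection{Converse}\label{SecConv}
We let both transmitters hear both receivers. Throughout the paper, constants depend only on the antenna numbers and the fading law unless indicated otherwise. We write $a\lesssim b$ for $a\le b+O(T\log\log P)+o(T)$, where $o(T)$ accounts for Fano's inequality at fixed $P$.

We will use the fact that every square submatrix $G$ of $\bH(t)$ satisfies
\begin{align}
\E\log(1+\|G^{-1}\|)<\infty.\label{Inv}
\end{align}
Indeed, the bounded density gives $\inf_z\E\log|G_{11}+z|>-\infty$. The determinant is affine in $G_{11}$, with a minor as its slope, so $\E\log|\det G|>-\infty$ by induction on the size. Cramer's rule and the finite variance then give (\ref{Inv}).

Let $\Omega=(W_{12},W_{22},\bH^T)$. For a set $J$ of $k$ out of the $\NS$ receive antennas, define
\begin{align}
f(k)=\sum_{t=1}^T I\big(X(t);Y_J(t)\mid\Omega,Y^{t-1}\big),\qquad
f_i(k)=\sum_{t=1}^T I\big(X(t);Y_J(t)\mid\Omega,W_{i'1},Y^{t-1}\big).\nonumber
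\end{align}
The rows of $\bH(t)$ and the noises at time $t$ are i.i.d., and they are independent of $X(t)$, the messages and the past. Hence these sums depend on $J$ only through $k$. This is the statistical equivalence of outputs used in \cite{VVIC}.

\begin{Lem}\label{LemConc}
The functions $f,f_1,f_2$ vanish at $0$ and are nondecreasing and concave. Moreover $f\ge f_i$, and
\begin{align}
I(W_{11},W_{21};Y^T\mid\Omega)\lesssim f(L),\qquad I(W_{i1};Y^T\mid\Omega,W_{i'1})\lesssim f_i(L_i).\label{Top}
\end{align}
\end{Lem}
\begin{IEEEproof}
Each summand is a conditional differential entropy of $Y_J(t)$ minus $k\log\pi e$. Conditioning reduces entropy, so $f\ge f_i$, and the increment due to one more antenna does not increase with $k$. The increments are mutual informations and hence are nonnegative.

By the chain rule, the left sides in (\ref{Top}) equal $f(\NS)$ and $f_i(\NS)$. If $M_i\ge\NS$, the second bound is thus an equality. Suppose that $M_i<\NS$. The conditioning in $f_i$ determines $X_{i'}(t)$, whose contribution we subtract. Let $G$ be the channel from $\Tx_i$ to the first $M_i$ receive antennas, and $G'$ the channel to the others. The other outputs, minus $G'G^{-1}$ times the first $M_i$ outputs, consist of noise only. By (\ref{Inv}), the entropy of this noise given $\bH(t)$ is $O(1)$. Thus $f_i(\NS)\le f_i(M_i)+O(T)$. The same argument with all $\MS$ transmit antennas applies to $f$.
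\end{IEEEproof}

Put $A_j=h(Y_j^T\mid\Omega)-h(Z_j^T)$. Fano's inequality and the Gaussian bound on entropy give
\begin{align}
T(R_{12}+R_{22})\lesssim h(Y_2^T\mid\bH^T)-h(Y_2^T\mid\Omega)\lesssim Tn_2\log P-A_2.\label{Rx2}
\end{align}
Conditioning on the past of both outputs gives $A_2\ge f(N_2)\ge f(n_2)$. By (\ref{Top}) and Fano's inequality,
\begin{align}
f(L)\gtrsim T(R_{11}+R_{21}),\qquad f(L_i)\gtrsim TR_{i1}.\nonumber
\end{align}
Concavity now yields three lower bounds on $f(n_2)$:
\begin{itemize}
\item In all cases, $f(n_2)\ge(n_2/L)f(L)\gtrsim(n_2/L)\,T(R_{11}+R_{21})$.
\item If $M_i\ge N_2$, then $n_2=n_{i2}\le L_i$, and $f(n_2)\ge(n_{i2}/L_i)f(L_i)\gtrsim(n_{i2}/L_i)\,TR_{i1}$.
\item If $M_i<N_2$, then $n_{i2}=L_i\le n_2\le L$. With $\lambda=(n_2-n_{i2})/(L-n_{i2})$, we get $f(n_2)\ge(1-\lambda)f(L_i)+\lambda f(L)\gtrsim T(R_{i1}+\lambda R_{i'1})$.
\end{itemize}
Substituting in (\ref{Rx2}) proves (\ref{OB2}) and (\ref{OB3}) for $j=2$, and $j=1$ is symmetric. Finally, (\ref{OB1}) follows from
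\begin{align}
T(R_{i1}+R_{i2})\lesssim I(W_{i1},W_{i2};Y^T\mid W_{i'1},W_{i'2},\bH^T)\lesssim TM_i\log P,\nonumber
\end{align}
because $X_{i'}(t)$ is determined by the conditioning and $Y^{t-1}$.

\subsection{Coding Scheme}
The scheme sends fresh symbols on some antennas and uses the idle antennas to multicast the interference of earlier blocks. Block-Markov multicasting of interference is used for the BC and the interference channel in \cite{YYGK}. The additional task here is to make the interference known to both transmitters at no cost in $\DoF$.

\subsubsection{Reduction to noiseless linear schemes}
We first record a standard reduction.

\begin{Lem}\label{LemLin}
Consider a scheme of finite length $T_1$ for the noiseless channel, in which $\Tx_i$ has $m_{ij}$ complex symbols for $\Rx_j$. Suppose that $X_i(t)$ is linear in the symbols of $\Tx_i$ and in its past feedback, if any, with coefficients depending on $\bH^{t-1}$. If each receiver can almost surely recover its symbols linearly, then the $\DoF$ quadruple $(m_{ij}/T_1)$ is achievable.
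\end{Lem}
\begin{IEEEproof}
Run the same linear maps on the noisy channel, and fix $\kappa$. Both transmitters stay silent for the rest of the frame once a past gain or an encoder coefficient exceeds $\kappa$ in modulus. Both can detect this from $\bH^{t-1}$. Every input is then a combination of symbols and noises with bounded coefficients. Hence, for some $c_\kappa>0$ and all large $P$, symbols of peak power $c_\kappa P$ are admissible.

Let $\pi_\kappa$ be the probability that all gains and all encoder and decoder coefficients in the frame have modulus at most $\kappa$. On this event, each symbol is recovered up to independent noise of bounded variance. Coding across frames gives $\pi_\kappa\log P-O_\kappa(1)$ bits per symbol, and $\pi_\kappa\to1$ as $\kappa\to\infty$.
\end{IEEEproof}

\subsubsection{Scheduling the fresh symbols}
The inequalities (\ref{OB1})--(\ref{OB3}) define a rational polytope, so it suffices to achieve its rational points. Fix such a point. In slot $t$ of a block, $\Tx_i$ will send $k_{ij}(t)$ fresh symbols for $\Rx_j$. Let $k_j(t)=k_{1j}(t)+k_{2j}(t)$.

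\begin{Lem}\label{LemSch}
There are a block length $T_0$ and integers $k_{ij}(t)\ge0$, $1\le t\le T_0$, such that for all $i,j$:
\begin{itemize}
\item[(S1)] $\sum_tk_{ij}(t)=T_0d_{ij}$, and in every slot $k_{i1}(t)+k_{i2}(t)\le M_i$ and $k_j(t)\le\NS$;
\item[(S2)] $\sum_t\big[k_j(t)+\min(k_{j'}(t),N_j)\big]\le T_0n_j$;
\item[(S3)] if $\min(M_1,M_2)\ge\min(N_1,N_2)$, then no slot carries fresh symbols for both receivers.
\end{itemize}
\end{Lem}
\begin{IEEEproof}
Consider four modes, each of which lists the numbers of symbols that the two transmitters send to one receiver:
\begin{align}
p_1=(L_1,0),\quad p_2=(L_1,L-L_1),\quad p_3=(L-L_2,L_2),\quad p_4=(0,L_2).\nonumber
\end{align}
Since $\max(L_1,L_2)\le L\le L_1+L_2$, these vectors respect the antenna limits and have nondecreasing slopes. So $(d_{1j'},d_{2j'})$ is a nonnegative rational combination of two consecutive modes. We use its coefficients as the time fractions of these modes for $\Rx_{j'}$.

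The four modes contribute $n_{1j},n_j,n_j,n_{2j}$, respectively, to $\min(k_{j'}(t),N_j)$. The terms after $D_j$ in (\ref{OB3}) with $i=1$ form a linear function of $(d_{1j'},d_{2j'})$ that takes exactly these values at $p_1$ and $p_2$. The same holds for (\ref{OB2}) at $p_2$ and $p_3$, and for (\ref{OB3}) with $i=2$ at $p_3$ and $p_4$. Hence the time fractions satisfy (S2). It remains to fit the modes for both receivers into one block, whose length we take to clear all denominators.

\emph{Case 1: $\min(M_1,M_2)\ge\min(N_1,N_2)$.} Say $N_2\le N_1$. Every mode has at least $N_2$ symbols, so it contributes at least $N_2$ to (S2) for $j=2$, whichever receiver it serves. The time fractions therefore total at most $1$, and we place the modes in disjoint slots. This also gives (S3), which is vacuous in the remaining cases. In those cases we may assume $M_2<\min(N_1,N_2)$.

\emph{Case 2: $\MS\le\NS$.} The modes are $(M_1,0)$, $(M_1,M_2)$ and $(0,M_2)$. Let $\Tx_i$ use all its antennas for $\Rx_1$ in the first fraction $d_{i1}/M_i$ of the block, and for $\Rx_2$ in the last fraction $d_{i2}/M_i$. This realizes the required time fractions, and by (\ref{OB1}) the two intervals of $\Tx_i$ are disjoint.

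\emph{Case 3: $\MS>\NS$.} Now $M_1>\max(N_1,N_2)$, so each of $p_1,p_2,p_3$ has at least $N_2$ symbols. As in Case 1, all uses of these modes fit in disjoint slots. Place the symbols assigned to $p_4=(0,M_2)$, one at a time, on antennas of $\Tx_2$ that are still unused. By (\ref{OB1}) there is room. Each such symbol was charged one unit in both inequalities (S2), and it adds at most one unit wherever it is placed.

It remains to check $k_j(t)\le\NS$ in this case. If $p_4$ is used for $\Rx_j$, the only other mode for $\Rx_j$ is $p_3$, which occupies all antennas of $\Tx_2$. Thus any slot that receives an added symbol for $\Rx_j$ has $k_j(t)\le M_2$.
\end{IEEEproof}

\subsubsection{Side information}
We put the fresh symbols of a slot on distinct antennas and call the other antennas \emph{idle}. Signals are regarded as linear forms in the information symbols, and $\langle\cdot\rangle$ denotes the span of the entries of a vector of forms. The channel gains, and the mixing coefficients introduced below, are treated as indeterminates. Only finitely many rank conditions will be used. For almost every choice of mixing coefficients, they hold almost surely for the actual gains.

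Let $s_j(t)$ be the $\MS$-vector with the fresh symbols for $\Rx_j$ in their positions and zeros elsewhere. Suppressing $t$, define
\begin{align}
\cC=\langle\bH_2s_1\rangle+\langle\bH_1s_2\rangle,\qquad
\cY_j=\langle\bH_j(s_1+s_2)\rangle,\qquad
\cD_j=\langle s_j\rangle+\langle\bH_js_{j'}\rangle.\nonumber
\end{align}
The space $\cC$ is the side information created in the slot. The space $\cD_j$ consists of the symbols for $\Rx_j$ and the interference there. Since $k_j\le\NS$, the vectors $\bH_1s_j$ and $\bH_2s_j$ together determine $s_j$. Hence
\begin{align}
\cY_j+\cC=\cD_j.\label{Span}
\end{align}

We treat the four terminals alike. To each terminal $\nu$ we attach the receiver $j$ that it hears and the set $S$ of transmit antennas that are not its own. For $\Rx_j$, the set $S$ contains all transmit antennas. For $\Tx_i$, we have $j=\rho(i)$, and $S$ contains the antennas of $\Tx_{i'}$. Let $\cK_\nu$ be the span of $\cY_j$ and the terminal's own fresh symbols. Let $k_1^S$ and $k_2^S$ count the fresh symbols on $S$ for the two receivers, and put $a^S=k_1^S+k_2^S$. By (\ref{Span}), the number of further equations that $\nu$ needs to learn $\cC$ is
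\begin{align}
\delta_\nu=\dim\big((\cK_\nu+\cC)/\cK_\nu\big)=k_j^S+\min(k_{j'}^S,N_j)-\min(a^S,N_j).\nonumber
\end{align}
On the other hand, $\nu$ can subtract its own input from $Y_j$ and zero-force the $a^S$ antennas of $S$ that carry fresh symbols. It then sees the idle antennas of $S$ through a matrix of rank
\begin{align}
\sigma_\nu=\min(|S|,N_j)-\min(a^S,N_j).\nonumber
\end{align}
We call these its \emph{spare} observations. The sum of $k_j^S+\min(k_{j'}^S,N_j)$ over a block is at most $T_0|S|$ by (S1), and at most $T_0N_j$ by (S2). Therefore
\begin{align}
\sum_{t=1}^{T_0}\delta_\nu(t)\le\sum_{t=1}^{T_0}\sigma_\nu(t)\qquad\text{for each of the four terminals }\nu.\label{Budget}
\end{align}

Let $\cG_i=\cC\cap\cK_{\Tx_i}$ be the part of the side information that is directly available to $\Tx_i$.

\begin{Lem}\label{LemSplit}
In every slot, $\cC=\cG_1+\cG_2$.
\end{Lem}
\begin{IEEEproof}
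Suppose that the slot carries symbols for both receivers. By (S3), one transmitter has fewer than $\min(N_1,N_2)$ antennas. The other transmitter, say $\Tx_i$, can then solve for all the fresh symbols, so $\cG_i=\cC$.

Suppose that the slot carries symbols for $\Rx_j$ only, so that $\cC=\cY_{j'}$. If some $\Tx_i$ hears $\Rx_{j'}$, then again $\cG_i=\cC$. Otherwise both transmitters hear $\Rx_j$. Write any $c\in\cC$ as $w_1+w_2$, where $w_i$ involves only symbols of $\Tx_i$. By (\ref{Span}), $w_1=y+c_1$ with $y\in\cY_j$ and $c_1\in\cC$. Then $c_1=w_1-y\in\cG_1$ and $c-c_1=w_2+y\in\cG_2$.
\end{IEEEproof}

\subsubsection{Encoding and decoding}
We use $K+2$ blocks. The first $K$ follow the schedule with new symbols, and in the last two the fresh symbols are set to zero. The notation $\cC[b]$, $\cG_i[b]$, and so on, denotes the sum of the corresponding spaces over block $b$. These spaces are zero unless $1\le b\le K$. Their bases are chosen using only the gains of block $b$.

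\textbf{\emph{Transmission:}} In each slot of block $b$, every idle antenna of $\Tx_i$ sends a combination of a basis of $\cG_i[b-1]$, plus a combination of a basis of $\cC[b-2]$. All the mixing coefficients are distinct indeterminates.

We use the following observation twice. Suppose that generic combinations of a basis of a space $\mathcal{V}$ are seen through a matrix of rank $\sigma$ that does not involve their coefficients. Then, together with a fixed space $\cK$, they span $\cK+\mathcal{V}$ whenever $\dim((\cK+\mathcal{V})/\cK)\le\sigma$. Indeed, the coefficients can be chosen to produce any $\sigma$ elements of $\mathcal{V}$, so the relevant minor is a nonzero polynomial.

\textbf{\emph{Causality:}} We claim that $\Tx_i$ knows $\cC[b-1]$ and $\cK_{\Tx_i}[b]$ at the end of block $b$. This is trivial for $b=0$. If it holds for $b-1$, both transmitters can form their inputs in block $b$. At the end of that block, $\Tx_i$ removes the terms in $\cC[b-2]$ from its spare observations. What remains are generic combinations of $\cG_{i'}[b-1]$, seen through a matrix of rank $\sum_t\sigma_{\Tx_i}(t)$. By Lemma~\ref{LemSplit},
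\begin{align}
\cK_{\Tx_i}[b-1]+\cG_{i'}[b-1]=\cK_{\Tx_i}[b-1]+\cC[b-1],\nonumber
\end{align}
so (\ref{Budget}) shows that $\Tx_i$ learns $\cC[b-1]$. It can now cancel all idle-antenna signals from its feedback in block $b$, which gives $\cK_{\Tx_i}[b]$. Only past gains have been used, and the claim follows.

\textbf{\emph{Decoding:}} By (\ref{Span}), all outputs of $\Rx_j$ lie in $\sum_b\cD_j[b]$, a space that does not depend on the mixing coefficients. It suffices to show that they span this space. This is the nonvanishing of a minor, so we may verify it after setting the coefficients of all the $\cG_i$ terms to zero. The specialization is only a test of the minor and need not be causal.

After it, suppose inductively that $\Rx_j$ knows $\cC[b-2]$. It cancels the idle-antenna signals of block $b$ and obtains $\cY_j[b]$. Its spare observations in block $b+2$ are generic combinations of $\cC[b]$. By (\ref{Span}) and (\ref{Budget}), it learns $\cD_j[b]$, which contains $\cC[b]$. This completes the induction.

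Generic mixing coefficients thus give a scheme that is both causal and decodable. By Lemma~\ref{LemLin}, it achieves $Kd_{ij}/(K+2)$ for each message. Letting $K\to\infty$ proves Theorem~\ref{Th1}.

\begin{Rem}
Cooperation is free because a transmitter is a receiver with extra knowledge. The constraint (S2), which leaves a receiver enough spare observations to decode, also leaves a transmitter enough to collect the side information that it lacks. The same idle antennas serve both purposes.
\end{Rem}

\section{MIMO X-channel: Delayed CSI Alone}\label{SecNoFB}
We now take the $(M,M,N,N)$ channel of \cite{TMPS} and remove output feedback. Thus $X_i(t)$ is an arbitrary function of $(W_{i1},W_{i2},\bH^{t-1})$.

\begin{Theo}\label{Th2}
The sum $\DoF$ of the $(M,M,N,N)$-MIMO $X$-channel with delayed CSI alone is $2\Gamma\min(2M,N)/(1+\Gamma)$, with the following values:
\begin{align}
\renewcommand{\arraystretch}{1.35}
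\begin{array}{c|c|c}
\text{range} & \Gamma & \text{sum }\DoF\\ \hline
M\le N/2 & 1 & 2M\\
N/2\le M\le3N/4 & 2M/N & 4MN/(2M+N)\\
3N/4\le M\le N & 3/2 & 6N/5\\
N\le M\le3N/2 & 3M/(M+N) & 6MN/(4M+N)\\
3N/2\le M\le2N & (6N-M)/(4N-M) & N(6N-M)/(5N-M)\\
2N\le M & 2 & 4N/3
\end{array}\nonumber
\end{align}
\end{Theo}

Comparing with (\ref{SumFB}), output feedback increases the sum $\DoF$ if and only if $3N/4<M<2N$. The new part of Theorem~\ref{Th2} is the converse in this range. For achievability see \cite{GMK,GAK,KA,BAK}. We claim no novelty for the achievable values, but we include a short proof in view of the following remark.

\begin{Rem}
Theorem 1 of \cite{KA}, in the version cited, gives $6MN/(4M+N)$ as the linear sum $\DoF$ for all $N\le M\le2N$. This is a valid upper bound, but Theorem~\ref{Th2} shows that it is not achievable when $3N/2<M<2N$. For $(M,N)=(7,4)$, the sum $\DoF$ is $68/13<21/4$. The decodability of the scheme of \cite{KA} was re-examined earlier in \cite{BAK}.
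\end{Rem}

\subsection{A Quantization Lemma}
The linear converses of \cite{LAS,KA} rest on a dichotomy: in each slot, a receiver either gains a full set of new equations or can solve for the entire input. The next lemma is a substitute that holds for arbitrary inputs. It finds a scale above which the receiver can recover the input, and below which its output has full entropy. The averaging over channel gains in the proof is in the spirit of the aligned images method \cite{DJ} and of the energy method for projections \cite{Kau}.

For an integer $k\ge0$, let $[x]_k=\lfloor2^{-k}x\rfloor$. The floor and the norm $\|\cdot\|_\infty$ are applied to the real coordinates of $x$.

\begin{Lem}\label{LemQ}
Let $X\in\mathbb{C}^m$ satisfy $\E\|X\|^2\le2P$, and let $V$ be any side information. Let $Y=GX+Z$, where $G$ is an $n\times m$ matrix of i.i.d.\ channel gains, $Z$ is $\mathcal{CN}(0,I)$ or $\mathcal{CN}(0,I/2)$, and $G$, $Z$ and $(X,V)$ are independent. There is an integer-valued function $\ell=\ell(X,V)\ge0$ such that $Q=(\ell,[X]_\ell)$ satisfies
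\begin{align}
H(\ell)\le\epsilon,\qquad H(Q\mid Y,G,V)\le\epsilon,\qquad h(Y\mid Q,G,V)\ge2n\E\ell-\epsilon,\label{Qprop}
\end{align}
where $\epsilon=O(\log\log P)$ uniformly in the law of $(X,V)$. In addition, for a constant $C$ and almost every $(q,v)$,
\begin{align}
h(Y\mid G,Q=q,V=v)\le2n\ell+C.\label{Qup}
\end{align}
\end{Lem}
\begin{IEEEproof}
Define
\begin{align}
\mu_k(x,v)=\mathbb{P}\big(\|[X]_k-[x]_k\|_\infty\le1\mid V=v\big),\qquad w(x,v)=\max_{k\ge0}4^{-nk}\mu_k(x,v),\nonumber
\end{align}
and let $\ell(x,v)$ be the smallest maximizer. Evaluating these functions at $(X,V)$, put
\begin{align}
\Lambda=\E\log(1/w)=\E\log(1/\mu_\ell)+2n\E\ell.\nonumber
\end{align}
Since $w\ge\mu_0$, we have $\Lambda\le H([X]_0\mid V)=O(\log P)$. Hence $\E\ell=O(\log P)$ and $H(\ell)\le\log(e(1+\E\ell))=O(\log\log P)$.

For fixed $k$ and $v$, the quantity $9^{-m}\mu_k$ is a probability mass function of $[x]_k\in\mathbb{Z}^{2m}$. Gibbs' inequality therefore gives
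\begin{align}
H(Q\mid V)\le H(\ell)+\E\log(9^m/\mu_\ell)\le\Lambda-2n\E\ell+O(\log\log P).\label{HQ}
\end{align}

We next bound $h(Y\mid G,V)$ from below. Let $\varphi$ be the density of $Z$, so that $Y$ has conditional density $p(y\mid G,v)=\int\varphi(y-Gx')\,d\mathbb{P}(x'\mid v)$. The $n$ entries of $G(x-x')$ are independent, and each has a density bounded by a constant times $\|x-x'\|_\infty^{-2}$. Since $\varphi$ is bounded and integrates to $1$,
\begin{align}
\E_{G,Z}\,\varphi\big(G(x-x')+Z\big)\le C_1\min\big(1,\|x-x'\|_\infty^{-2n}\big).\nonumber
\end{align}
The set $\{x':\|x-x'\|_\infty\le2^k\}$ has conditional probability at most $\mu_k(x,v)$. Summing over dyadic shells,
\begin{align}
\E_{G,Z}\,p(Gx+Z\mid G,v)\le C_2\sum_{k\ge0}4^{-nk}\mu_k\le C_2\sum_{k\ge0}\min(w,4^{-nk})\le C_2\,w\big(3+\log(1/w)\big).\nonumber
\end{align}
Jensen's inequality, applied first over $(G,Z)$ and then over $(X,V)$, yields
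\begin{align}
h(Y\mid G,V)\ge\Lambda-\log(3+\Lambda)-\log C_2\ge\Lambda-O(\log\log P).\label{hY}
\end{align}
Since $G$ is independent of $(Q,V)$, (\ref{HQ}) and (\ref{hY}) imply
\begin{align}
0\le H(Q\mid Y,G,V)&=H(Q\mid V)-h(Y\mid G,V)+h(Y\mid Q,G,V)\nonumber\\
&\le h(Y\mid Q,G,V)-2n\E\ell+O(\log\log P).\label{Both}
\end{align}
This proves the last claim in (\ref{Qprop}). Given $(Q,V)$, the vector $X$ lies in a known cube of side $2^\ell$, while $G$ and $Z$ keep their laws. Subtracting $G$ times a corner of the cube from $Y$ leaves a vector of second moment $O(4^\ell)$. This proves (\ref{Qup}), which with (\ref{Both}) gives the middle claim in (\ref{Qprop}).
\end{IEEEproof}

\subsection{Converse}
We keep $\Omega$, $f$, $f_i$ and $A_j$ from Section~\ref{SecConv}. Without FB, $X_i^T$ is a function of $(W_{i1},\Omega)$, so $A_j=I(W_{11},W_{21};Y_j^T\mid\Omega)$. Define also
\begin{align}
B_i=I(W_{i1};Y_2^T\mid\Omega,W_{i'1}).\nonumber
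\end{align}
Our goal is the entropy ratio inequality
\begin{align}
A_1\lesssim\Gamma A_2.\label{Ratio}
\end{align}
Its proof does not use decodability. For $M=N=1$ and constant $W_{12},W_{22}$, it is the inequality conjectured in \cite{LAS}. The first of the two lemmas below is the entropy version of a rank inequality in \cite{LAS,KA}. The second gives the improvement for $M>3N/2$.

\begin{Lem}\label{LemA}
For all $M$ and $N$, we have $A_1+B_1+B_2\lesssim3A_2$.
\end{Lem}
\begin{IEEEproof}
In each slot, apply Lemma~\ref{LemQ} to $X(t)$, with $G=\bH_2(t)$ and $V=(W_{12},W_{22},\bH^{t-1},Y_2^{t-1})$, to obtain $\ell(t)$ and $Q(t)$. The other gains in $\Omega$ are independent of $(X(t),V,G,Z_2(t))$, so conditioning on them changes nothing. Let $\tau=2\sum_t\E\ell(t)$. The last claim in (\ref{Qprop}) gives $N\tau\lesssim A_2$.

The argument for (\ref{Qup}) also gives $h(Y_1(t)\mid Q(t),\bH_1(t))\le2N\E\ell(t)+C$. Write $Q_i(t)=(\ell(t),[X_i(t)]_{\ell(t)})$, so that $Q(t)$ is determined by $Q_1(t)$ and $Q_2(t)$. Then
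\begin{align}
A_1\le H(Q^T\mid\Omega)+h(Y_1^T\mid Q^T,\Omega)-h(Z_1^T)\lesssim H(Q_1^T\mid\Omega)+H(Q_2^T\mid\Omega)+A_2.\label{A1}
\end{align}
For each $i$,
\begin{align}
H(Q_i^T\mid\Omega)\le I(W_{i1};Y_2^T\mid\Omega)+H(Q_i^T\mid W_{i1},\Omega)+H(Q_i^T\mid Y_2^T,\Omega).\nonumber
\end{align}
The first term is $A_2-B_{i'}$ by the chain rule. The second is at most $\sum_tH(\ell(t))\le T\epsilon$, because $(W_{i1},\Omega)$ determines $X_i^T$. The third is at most $T\epsilon$ by (\ref{Qprop}). Substituting in (\ref{A1}) proves the lemma.
\end{IEEEproof}

\begin{Lem}\label{LemB}
If $3N/2\le M\le2N$, then $NA_1\lesssim(3N-M)(B_1+B_2)+(2M-3N)A_2$.
\end{Lem}
\begin{IEEEproof}
Write $Z_2=\widetilde Z_1+\widetilde Z_2$ with independent $\mathcal{CN}(0,I/2)$ terms, and put $S_i=\bH_{2i}X_i+\widetilde Z_i$. Then $Y_2=S_1+S_2$. Adding independent noise does not decrease entropy, so $h(S_i^T\mid\Omega)\lesssim B_i$. Giving $S_1^T$ and $S_2^T$ to $\Rx_1$, we obtain
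\begin{align}
A_1\lesssim B_1+B_2+h(Y_1^T\mid S_1^T,S_2^T,\Omega).\label{B0}
\end{align}
Apply Lemma~\ref{LemQ} to each $X_i(t)$ separately, with output $S_i(t)$ and side information $V_i=(W_{12},W_{22},\bH^{t-1},S_i^{t-1})$. Call the results $\ell_i$ and $\widetilde Q_i$, suppressing $t$. Put $\ell^+=\max(\ell_1,\ell_2)$ and $\ell^-=\min(\ell_1,\ell_2)$.

\emph{Step 1.} By (\ref{Qprop}), we may condition the last term of (\ref{B0}) on all the $\widetilde Q_i$ at a cost of $2T\epsilon$. In each slot, we further reveal the last $M-N$ entries of both inputs at scale $2^{\ell^-}$. Only one input needs refinement, and the cost is at most $2(M-N)\E(\ell^+-\ell^-)$.

The first $N$ entries of $X_i$ can now be estimated from $S_i$ by inverting an $N\times N$ submatrix of $\bH_{2i}$. Given $\ell^-$ and $\bH(t)$, the resulting estimate of $Y_1(t)$ has mean square error at most $c(\bH(t))\,4^{\ell^-}$, where $\E\log c(\bH(t))<\infty$ by (\ref{Inv}). The remaining entropy of $Y_1(t)$ is thus at most $2N\E\ell^-+O(1)$. Using $\ell^-=\ell_1+\ell_2-\ell^+$, we get
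\begin{align}
h(Y_1^T\mid S_1^T,S_2^T,\Omega)\lesssim2\sum_t\E\big[(2N-M)(\ell_1+\ell_2)+(2M-3N)\ell^+\big].\label{B1}
\end{align}

\emph{Step 2.} We show that
\begin{align}
2N\sum_t\E\ell_i\lesssim B_i,\qquad 2N\sum_t\E\ell^+\lesssim A_2.\label{B2}
\end{align}
The first bound follows from the last claim in (\ref{Qprop}) and $h(S_i^T\mid\Omega)\lesssim B_i$. For the second, let $\eta_i$ be the entropy of $S_i(t)$ given $\bH_{2i}(t)$ and the realized values of $(V_i,\widetilde Q_i)$. By (\ref{Qup}) and (\ref{Qprop}), the random variable $\Delta_i=2N\ell_i+C-\eta_i$ is nonnegative and has mean at most $C+\epsilon$.

Given $(W_{12},W_{22},\bH^{t-1})$, the triples $(X_i(t),V_i,\widetilde Q_i)$, $i=1,2$, are independent. Hence, given both pairs $(V_i,\widetilde Q_i)$ and $\bH_2(t)$, the vectors $S_1(t)$ and $S_2(t)$ are independent, and each has the conditional law used to define $\eta_i$. A sum of independent vectors has at least the entropy of either one. Since $(V_1,V_2)$ determines $Y_2^{t-1}$,
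\begin{align}
h(Y_2(t)\mid Y_2^{t-1},\Omega)\ge\E\max(\eta_1,\eta_2)\ge2N\E\ell^++C-\E\Delta_1-\E\Delta_2.\nonumber
\end{align}
Summing over $t$ proves (\ref{B2}). The coefficients in (\ref{B1}) are nonnegative, so (\ref{B0})--(\ref{B2}) prove the lemma.
\end{IEEEproof}

We now prove (\ref{Ratio}). Lemma~\ref{LemConc} and $A_2\ge f(N)$ give
\begin{align}
A_1\lesssim f(L)\le\frac{\min(2M,2N)}{\min(2M,N)}\,A_2,\nonumber
\end{align}
which settles $M\le3N/4$ and $M\ge2N$. Now let $M\le2N$. Conditioning gives $B_i\ge f_i(N)$. Since $W_{11}$ and $W_{21}$ are independent, Lemma~\ref{LemConc} also gives
\begin{align}
A_1\le\sum_iI(W_{i1};Y^T\mid\Omega,W_{i'1})\lesssim f_1(M)+f_2(M)\le\max(1,M/N)\,(B_1+B_2).\nonumber
\end{align}
Together with Lemma~\ref{LemA}, this gives the ratio $3/2$ for $M\le N$ and $3M/(M+N)$ for $M\ge N$. For $3N/2\le M\le2N$, substituting $B_1+B_2\lesssim3A_2-A_1$ in Lemma~\ref{LemB} gives $(4N-M)A_1\lesssim(6N-M)A_2$. This establishes (\ref{Ratio}).

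By Fano's inequality, $T(R_{11}+R_{21})\lesssim A_1$. Hence (\ref{Rx2}) and (\ref{Ratio}) imply
\begin{align}
D_1+\Gamma D_2\le\Gamma\min(2M,N).\nonumber
\end{align}
Adding the same bound with the receivers interchanged proves the converse. The proof also covers a power constraint averaged over the block, as in \cite{LAS}, because the $\log$ and $\log\log$ bounds used in each slot can be taken concave in the power of that slot.

\subsection{Coding Schemes}
For $2M\le N$, multiple access to one receiver gives $2M$. For $2M>N$, we use the three-phase structure of \cite{GAK,KA} together with Lemma~\ref{LemLin}.

\textbf{\emph{Phase 1:}} For $\theta$ slots, only symbols for $\Rx_1$ are sent. This phase is designed to produce $q$ \emph{side forms}, each known to $\Rx_2$ and computable by one transmitter. We require the side forms and the $N\theta$ outputs of $\Rx_1$ to be almost surely linearly independent. We keep $N\theta+q$ symbols corresponding to a fixed minor that is not identically zero, and we set any other symbols to zero. By repeating the phase, half of the time with the transmitters interchanged, we may assume that each transmitter holds $q/2$ side forms and that $2N$ divides $q$.

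\textbf{\emph{Phase 2:}} The same is done for $\Rx_2$.

\textbf{\emph{Phase 3:}} Each transmitter adds its side forms from the two phases in pairs. The $q$ sums are sent in $q/N$ slots on $N$ antennas, with the transmitters alternating between $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$ antennas. Each receiver recovers all the sums, removes the summands that it knows, and decodes.

The sum $\DoF$ achieved is $2(N\theta+q)/(2\theta+q/N)$. This equals $2N\Gamma/(1+\Gamma)$ provided that $1+q/(N\theta)=\Gamma$. It remains to design phase 1.

\subsubsection{Coding scheme for $N/2<M\le N$}
Let $\Tx_i$ use $a_i\le M$ antennas, where $a=a_1+a_2=\min(2M,\lceil3N/2\rceil)$.

If $a\le3N/2$, take one slot with $a$ fresh symbols. By zero-forcing $\Tx_{i'}$, receiver $2$ obtains $N-a_{i'}$ forms in the symbols of $\Tx_i$. These $2N-a$ forms are independent, and we keep $q=a-N\le2N-a$ of them. They depend only on $\bH_2$, so almost surely they and the $N$ outputs of $\Rx_1$ are independent. The ratio is $a/N=\Gamma$.

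Otherwise $N$ is odd and $a=(3N+1)/2$. Take two slots of fresh symbols, except that $\Tx_2$ repeats the symbol on its first antenna. Zero-forcing over both slots gives $q=(2N-2a_2+1)+(2N-2a_1)=N$ side forms, so the ratio is $3/2$.

It suffices to check independence at one channel for which the zero-forced matrices have full column rank. Decouple the first antennas of the four terminals from all the others, and take the remaining gains generic. The other antennas form two copies of the preceding case, with $N-1$ receive antennas and $3(N-1)/2$ symbols. On the first antennas, each receiver eliminates the repeated symbol and obtains one form in the two symbols of $\Tx_1$. These two forms are generically not proportional, which gives the required independence.

\subsubsection{Coding scheme for $N<M<2N$}
Put $r=2N-M$ and $p=\min(2N,2M-N)$. In each of the first $r$ slots, both transmitters send $M$ fresh symbols. Let $F_i$ stack the vectors $\bH_{2i}(t)X_i(t)$ over these slots. Then $\Tx_i$ knows $F_i$, and $\Rx_2$ knows $F_1+F_2$.

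In each of $p$ further slots, $\Tx_1$ sends a vector $u_t$ of $M$ fresh symbols and $\Tx_2$ sends $E_tF_2$, where $E_t$ is a fixed $M\times Nr$ matrix. Receiver $2$ can compute
\begin{align}
Y_2(t)-\bH_{22}(t)E_t(F_1+F_2)=\bH_{21}(t)u_t-\bH_{22}(t)E_tF_1.\label{Side}
\end{align}
Transmitter $1$ can compute the right side, whose entries we take as side forms. Thus $\theta=r+p$ and $q=Np$, and $1+p/(r+p)=\Gamma$.

All coefficients are polynomials in the gains, so it suffices to prove independence for one channel. In each of the first $r$ slots, the $N$ outputs of $\Rx_1$ and the $2N$ entries contributed to $F_1$ and $F_2$ generically span $\min(3N,2M)=N+p$ dimensions. Choose $p$ of these $2N$ positions, the same in every slot, whose entries complete the outputs to a basis. Assign one chosen position to each later slot $t$. This position specifies $r$ entries, one from each initial slot, which lie either all in $F_1$ or all in $F_2$. Let the first $r$ rows of $E_t$ select the corresponding coordinates, and let its other rows be zero.

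In slot $t$, take $\bH_{11}$ and $\bH_{21}$ generic. Choose an $r\times2N$ matrix $[U_1\ U_2]$ of rank $r$ with $U_1\bH_{11}+U_2\bH_{21}=0$. Both $U_1$ and $U_2$ have rank $r$, because $\bH_{21}$ and $\bH_{11}$ have full row rank. The $2N$ forms in $Y_1(t)$ and (\ref{Side}) are equivalent to $M$ forms with an invertible coefficient matrix on $u_t$, together with the $r$ forms
\begin{align}
U_1\bH_{12}E_tF_2-U_2\bH_{22}E_tF_1.\nonumber
\end{align}
If the assigned entries lie in $F_2$, take $\bH_{22}=0$ and choose $\bH_{12}$ so that $U_1\bH_{12}=[I_r\ 0]$. If they lie in $F_1$, take $\bH_{12}=0$ and $U_2\bH_{22}=-[I_r\ 0]$. In either case, the $r$ forms are exactly the assigned entries. All $N\theta+q$ forms are therefore independent.

\subsubsection{Coding scheme for $M\ge2N$}
Transmitter $1$ sends $2N$ fresh symbols in one slot, and the $N$ outputs of $\Rx_2$ serve as side forms, as in \cite{MAT}. The ratio is $2$. This completes the proof of Theorem~\ref{Th2}.

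\section{Conclusions}
The $\DoF$ region of the two-user MIMO $X$-channel with output feedback and delayed CSI has been determined for every antenna configuration. Separating the transmitters limits how the $\DoF$ can be divided among the four messages, but it never reduces the totals available to the receivers. Without feedback, the sum $\DoF$ of the symmetric channel has been determined over all codes, and it falls below the BC value exactly when $3N/4<M<2N$. We have not determined the sum $\DoF$ without feedback for asymmetric antennas, nor the region with local output feedback and no CSI at the transmitters.

\end{document}
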